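\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\ab}{\mathbf{a}}
\newcommand{\af}{\mathbf{b}}
\newcommand{\ac}{\mathbf{c}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Th}{Theorem}
\newtheorem{Hypothesis}{Hypothesis}
\newtheorem{rk}{Remark}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thannex}{Theorem}[section]

\title{Sharp Ultraviolet Threshold and Triviality for a quantum field toy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We study the toy model of Alvarez and M\o ller, in which a scalar fermion field is coupled to a boson field through kernels of size $|q|^{-p}$, with a fixed spatial cutoff. Subtracting the ground state energy is known to renormalise it for $p>\frac d2-1$. For every $p>-1$ we prove that an energy renormalisation exists if and only if the pair creation kernel, divided by the pair energy, is square integrable. For non-degenerate kernels, no energy counterterm works for any $p\le\frac d2-1$. We also identify the limit when the criterion fails: after a unitary dressing of the ultraviolet modes alone, the Hamiltonian converges to the free one. This settles the physical case $d=3$, $p=\frac12$, where the convergence to the free Hamiltonian holds in the norm resolvent sense. The coupling strength is arbitrary throughout.

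\section{Introduction}

The simplest way to remove an ultraviolet cutoff from a quantum field Hamiltonian is to subtract a divergent constant. This suffices for the Nelson model \cite{Nel}, whereas the two-dimensional Yukawa model also needs a mass shift \cite{GJ}. Alvarez and M\o ller \cite{AM1} introduced an intermediate model, with a boson field, a scalar fermion field and no conserved particle number. Its singularity is measured by an exponent $p$, whose physical value is $\frac12$. Using the resolvent resummation of Hepp and Eckmann \cite{Hepp,Eck}, they renormalised it in dimension $d$ for $p>\frac d2-\frac34$. In \cite{AM2} they included counterterms of arbitrary order and reached $p>\frac d2-1$, which is the best result we know of. It just misses $d=3$, $p=\frac12$, and they expect energy renormalisation to break down at $p=\frac d2-1$.

Such a breakdown is known for the solvable van Hove model \cite{De}. For spin-boson models, non-renormalisability and triviality beyond the corresponding threshold were proved in \cite{DM} and extended in \cite{HLV,ALLV}; see \cite{FHV} for a renormalisation that changes the Hilbert space. These works use explicit Weyl transformations, which are not available for the toy model. A triviality result for the one-particle Yukawa model at small coupling is given in \cite{DP}. In this paper we confirm the expectation of \cite{AM2}, give the exact criterion for renormalisability, and determine what happens when it fails.

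We now recall the model. It acts on $\sH=\mathscr F_{\rm s}(L^2(\mathbb R^d))\otimes\mathscr F_{\rm a}(L^2(\mathbb R^d))$, with vacuum $\Omega$. The letter $q$ always denotes a boson momentum and $k$ a fermion momentum. The boson operators $\ab(q),\ab^*(q)$ satisfy the CCR, the fermion operators $\af(k),\af^*(k)$ satisfy the CAR, and the two families commute. The free Hamiltonian is $H_0=\dG(\omega)$, where
\[
\omega(q)=\sqrt{q^2+m_{\rm b}^2},\qquad \omega(k)=\sqrt{k^2+m_{\rm f}^2},\qquad m_{\rm b},m_{\rm f}>0 .
\]
Put
\[
A^*(F)=\int F(k,q)\af^*(k)\ab(q)\,dk\,dq,\qquad B^*(F)=\int F(k,q)\af^*(k)\ab^*(q)\,dk\,dq,
\]
and let $A(F)$, $B(F)$ be their adjoints. For a pair $G=(G^{(1)},G^{(2)})$ the interaction is
\[
V(G)=A(G^{(1)})+A^*(G^{(1)})+B(G^{(2)})+B^*(G^{(2)}).
\]
The kernels without and with ultraviolet cutoff are
\[
G^{(1)}_\infty=\frac{h^{(1)}(k,q)}{\omega(q)^p}g(k-q),\qquad
G^{(2)}_\infty=\frac{h^{(2)}(k,q)}{\omega(q)^p}g(k+q),\qquad
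G^{(j)}_\Lambda=\chi(k/\Lambda)\chi(q/\Lambda)G^{(j)}_\infty .
\]
We set $H_\Lambda=H_0+V(G_\Lambda)$ and $E_\Lambda=\inf\sigma(H_\Lambda)$. The assumptions of \cite{AM1} are in force throughout:

\begin{Hypothesis}\label{H1}
The functions $h^{(1)},h^{(2)},g,\chi$ are bounded and measurable, and $g$ is supported in the open unit ball. The function $\chi\geq0$ has compact support and is continuous at $0$, with $\chi(0)=1$.
\end{Hypothesis}

This allows $h^{(2)}=0$, so a negative result in terms of $p$ alone needs a lower bound. The following is assumed only where stated.

\begin{Hypothesis}\label{H2}
We have $\|g\|_2>0$ and $\operatorname{ess\,inf}|h^{(2)}|>0$.
\end{Hypothesis}

The decisive quantity is
\[
I=\int\frac{|G^{(2)}_\infty(k,q)|^2}{(\omega(k)+\omega(q))^2}\,dk\,dq .
\]
It is finite if $p>\frac d2-1$. Under Hypothesis~\ref{H2} it is infinite for all other $p$.

\begin{Th}\label{T1}
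Suppose that $p>-1$, or that $p\in\mathbb R$ and Hypothesis~\ref{H2} holds. The following are equivalent.
\begin{enumerate}
\item[(i)] $I<\infty$.
\item[(ii)] As $\Lambda\to\infty$, $H_\Lambda-E_\Lambda$ converges in the norm resolvent sense to a self-adjoint operator.
\item[(iii)] There are $\Lambda_n\to\infty$ and $c_n\in\mathbb R$ such that $H_{\Lambda_n}-c_n$ converges in the strong resolvent sense to a self-adjoint operator.
\end{enumerate}
The limit in (ii) is independent of $\chi$. Under Hypothesis~\ref{H2}, these statements hold if and only if $p>\frac d2-1$.
\end{Th}

For $K\ge0$ we factorise $\sH=\sH_{<K}\otimes\sH_{\ge K}$ into the Fock spaces of the modes with $\omega<K$ and with $\omega\ge K$. The signs are chosen so that $\af(k)$ acts on the second factor alone when $\omega(k)\geq K$.

\begin{Th}\label{T2}
Suppose that $p>-1$ and $I=\infty$. There are $K_\Lambda\to\infty$ and unitaries $U_\Lambda=\one\otimes \widehat U_\Lambda$ on $\sH_{<K_\Lambda}\otimes\sH_{\ge K_\Lambda}$ such that
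\[
U_\Lambda^*(H_\Lambda-E_\Lambda)U_\Lambda\longrightarrow H_0\qquad(\Lambda\to\infty)
\]
in the strong resolvent sense. If $p\ge0$, or if Hypothesis~\ref{H2} holds, the convergence is in the norm resolvent sense.
\end{Th}

The dressing eventually commutes with every observable that is even in the fermions and involves a fixed bounded set of momenta. Thus for $d=3$ and $p=\frac12$ the non-degenerate model has no energy renormalisation, and its dressed limit is free.

\begin{rk}
The exponent $-1$ in Theorem~\ref{T1} cannot be lowered. Take $p<-1$, $h^{(1)}=1$, $h^{(2)}=0$ and $0\le g\neq0$. Then $I=0$ and $H_\Lambda\Omega=0$. Let $f$ be the indicator function of a distant ball of radius $2$. The trial states $(\ab^*(f)-\af^*(f))\Omega$ show that $E_\Lambda\to-\infty$, so (ii) fails.
\end{rk}

\begin{rk}
For $-1<p<0$ without Hypothesis~\ref{H2}, we do not know whether the convergence in Theorem~\ref{T2} holds in norm. We do not address the removal of the spatial cutoff.
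\end{rk}

The proofs use no expansion in the coupling and compute no counterterm. To prove convergence we slice momentum space and use a spectral gap at each scale, in the spirit of \cite{BDP}, and obtain a closed $\ell^2$ inequality for the difference of two regularised Hamiltonians. The other results rest on the fact that an ultraviolet boson-fermion pair behaves almost like a single fermion. For an exact fermion, a linear interaction becomes quadratic once one more Clifford generator is adjoined \cite{Co}. Here that generator is the fermion parity. It acquires a wave function renormalisation of the same form as in the Lee model \cite{Lee}, which vanishes when $I=\infty$.

Section~\ref{S2} introduces the regularised operators and their commutation relations. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S3} and~\ref{S4}. Appendix~\ref{SA} contains the gap theorem behind the norm convergence in Theorem~\ref{T2}, and Appendices~\ref{SB} and~\ref{SC} contain the estimates. Constants $C,c>0$ may depend on the data of the model. They do not depend on $\Lambda$ or on any other scale, unless this is shown by a subscript.

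\section{The Model with Cutoffs}\label{S2}

A \emph{mode} $x$ is a boson momentum or a fermion momentum, and $\int dx$ runs over both species. We call $x$ and $y$ \emph{neighbours}, $x\sim y$, if $|x-y|\le2$ or $|x+y|\le2$. Then $|\omega(x)-\omega(y)|\le D:=2+|m_{\rm b}-m_{\rm f}|$. We write $N_S$ for the number of particles in a set $S$ of modes, $N_{\le s}=N_{\{\omega\le s\}}$, and $N$ for the total number.

Let $P$ be $-1$ to the power of the fermion number. It anticommutes with $V(G)$. Put $\ac(q)=\ab(q)$ and $\ac(k)=P\af(k)$; the $\ac(k)$ again satisfy the CAR. Smeared annihilation operators are antilinear in the test function. Define
\[
\ell_x(\psi)=\Bigl(\int_{y\sim x}\|\ac(y)\psi\|^2dy\Bigr)^{1/2}=\ell_x(P\psi).
\]
If $f$ belongs to one species and is supported on the neighbours of $x$, then
\begin{equation}\label{loc}
\|\ac(f)\psi\|\le\|f\|\ell_x(\psi),\qquad \bigl|\|\ac^*(f)\psi\|-\|f\|\|\psi\|\bigr|\le\|f\|\ell_x(\psi).
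\end{equation}
If $w\geq 0$ and $w(x)\le Cw(y)$ for $x\sim y$, Fubini's theorem gives $\int w(x)\ell_x(\psi)^2dx\le C\la\psi,\dG(w)\psi\ra$. We use this without further comment.

A \emph{kernel} is a bounded, compactly supported function $F(k,q)$ that vanishes unless $|k-q|\le1$ or $|k+q|\le1$. Its $L^2$ norm is $\|F\|$, and we write $F_q=F(\cdot,q)$ and $F_k=F(k,\cdot)$. The CCR and CAR give $A(F)^2=B(F)^2=0$ and
\begin{align*}
\{B(F),B^*(F)\}&=\|F\|^2+\int\ab^*(F_k)\ab(F_k)\,dk-\int\af^*(F_q)\af(F_q)\,dq,\\
\{A(F),A^*(F)\}&=\int\ab^*(\overline{F_k})\ab(\overline{F_k})\,dk+\int\af^*(F_q)\af(F_q)\,dq .
\end{align*}
Hence $\|B^*(F)\psi\|\le\|(B(F)\pm B^*(F))\psi\|$, and
\begin{equation}\label{AB}
\max\Bigl\{\bigl|\|(B(F)\pm B^*(F))\psi\|^2-\|F\|^2\|\psi\|^2\bigr|,\ \|(A(F)+A^*(F))\psi\|^2\Bigr\}\le\int\|F_x\|^2\ell_x(\psi)^2dx .
\end{equation}

Let $G^K_\Lambda$ be $G_\Lambda$ restricted to $\omega(k),\omega(q)\ge K$. We need the operators
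\[
H^K_\Lambda=H_0+V(G_\Lambda^K)=\dG(\omega)\otimes\one+\one\otimes\hH^K_\Lambda,\qquad W^K_\Lambda=H_\Lambda-H^K_\Lambda,
\]
and, for $s\ge K$, the operator $\hH^{K,s}_\Lambda=\dG(\max\{\omega,s\})+V(G^K_\Lambda)$ on $\sH_{\ge K}$. Note that $H^0_\Lambda=H_\Lambda$ and $\hH^{K,K}_\Lambda=\hH^K_\Lambda$. The index $\Lambda$ is often omitted.

A \emph{regularised Hamiltonian} is any of the operators $H^K_\Lambda$ and $\hH^{K,s}_\Lambda$. We write it as $H=\dG(\varpi)+V(G)$, and set $E=\inf\sigma(H)$ and $\Sigma(k,q)=\varpi(k)+\varpi(q)$. Whenever $p>-1$ we fix
\[
r\in[\tfrac12,1)\ \text{ with }\ r\ge-p,\qquad\text{so that}\qquad |G^{(j)}(k,q)|\le C\varpi(q)^r .
\]
By \eqref{AB}, $V(G)$ and its iterated commutators with $\dG(\varpi)$ are $(N+1)^{1/2}$-bounded. Thus $H$ is self-adjoint and bounded below, and $H^n$ has the same domain as $\dG(\varpi)^n$. Operator identities are understood on the intersection of these domains, and for almost every $x$.

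Put $u_x=G^{(2)}_x$, $v_q=G^{(1)}_q$ and $v_k=\overline{G^{(1)}_k}$. Direct computation gives the pull-through formula
\begin{equation}\label{pull}
\ac(x)H=(H+\varpi(x))\ac(x)+J_x,\qquad J_x=\ac^*(u_x)P+P\ac(v_x),
\end{equation}
and, for every kernel $F$,
\begin{equation}\label{anti}
\begin{gathered}
\{V(G),B^*(F)\}=\la G^{(2)},F\ra+\cR(F),\\
\cR(F)=\int\ab^*(F_k)\bigl(\ab(u_k)+\ab^*(v_k)\bigr)dk-\int\af^*(F_q)\bigl(\af(u_q)+\af^*(v_q)\bigr)dq .
\end{gathered}
\end{equation}
For $\nu>0$ define the wave function renormalisation and its logarithmic derivative by
\begin{equation}\label{Z}
\frac1{Z(\nu)}=1+4\int\frac{|G^{(2)}|^2}{\Sigma^2+\nu^2},\qquad
\lambda(\nu)=\frac{\nu Z'(\nu)}{Z(\nu)}=8Z(\nu)\int\frac{\nu^2|G^{(2)}|^2}{(\Sigma^2+\nu^2)^2}\in[0,2].
\end{equation}

\begin{lem}\label{LXY}
Let $Z=Z(\nu)$, $F=2ZG^{(2)}/(\Sigma^2+\nu^2)$, and
\[
X=\bigl(B(F)+B^*(F)\bigr)P,\qquad Y=\bigl(Z+B(\Sigma F)-B^*(\Sigma F)\bigr)P .
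\]
Then $\|\Sigma F\|^2+\nu^2\|F\|^2=Z(1-Z)$ and
\begin{align}
[H,X]&=P-Y+\bigl(\cR(F)+\cR(F)^*\bigr)P,\label{HX}\\
[H,Y]&=\nu^2X+\bigl(2Z(A(G^{(1)})+A^*(G^{(1)}))+\cR(\Sigma F)^*-\cR(\Sigma F)\bigr)P.\label{HY}
\end{align}
If $p>-1$ and $\|\psi\|=1$, then
\begin{equation}\label{XYnorm}
\bigl|\|Y\psi\|^2+\nu^2\|X\psi\|^2-Z\bigr|\le CZ^2\la\psi,\dG(\varpi^{2r-2})\psi\ra .
\end{equation}
\end{lem}

\begin{proof}
The first identity follows from \eqref{Z}. For any operator $O$ we have $[V(G),OP]=\{V(G),O\}P$. Moreover $[\dG(\varpi),B^*(F)]=B^*(\Sigma F)$. Now \eqref{anti} gives \eqref{HX}, because $2\la G^{(2)},F\ra=1-Z$. It gives \eqref{HY} because $\la G^{(2)},\Sigma F\ra$ is real and $2ZG^{(2)}-\Sigma^2F=\nu^2F$. Since $B-B^*$ is skew-symmetric, $\|Y\psi\|^2=Z^2+\|(B(\Sigma F)-B^*(\Sigma F))P\psi\|^2$. So \eqref{XYnorm} follows from \eqref{AB} and the bound $(\Sigma+\nu)|F|\le CZ\varpi(q)^{r-1}$.
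\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The implication (ii)$\Rightarrow$(iii) is immediate. The other two use only Section~\ref{S2} and Appendix~\ref{SB}.

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Under either assumption of the theorem, (i) implies $p>-1$. It also implies $Z(\nu)\ge c$ for every regularised Hamiltonian. Let $H=H_\Lambda$ and $H'=H_{\Lambda'}$, possibly with different cutoff functions $\chi,\chi'$. Primes refer to $H'$. Let $K$ be a large power of $2$, independent of $\Lambda$ and $\Lambda'$. The scales $t,\tau$ run over $\{K,2K,4K,\dots\}$, and $\ell^2$ norms refer to this set. Put $L=H-E$ and $L^t=H^t-E^t$, where $E^t=\inf\sigma(H^t)$.

\emph{Step 1: a single scale.} Set
\[
\varepsilon_t=t^{r-1}+t^{-1}\|G^{(2)}_\infty\one_{\omega(q)\le t+D}\| .
\]
Since $I<\infty$, the norm $\|\varepsilon\|_{\ell^2}$ tends to $0$ as $K\to\infty$. We have $\omega^{2r}\le Ct^{2r-1}\min\{\omega,t\}$ for $\omega\le t+2D$. Therefore \eqref{AB} and Lemma~\ref{LN} give
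\begin{equation}\label{W}
\|W^t\psi\|+\|W'^t\psi\|\le C\varepsilon_tt^{1/2}\|(\widetilde L+t)^{1/2}\psi\|,\qquad\widetilde L\in\{L,L^t,L',L'^t\}.
\end{equation}
Testing on the ground states of $H$ and $H^t$, which exist by Lemma~\ref{LG}, gives $|E-E^t|\le C\varepsilon_tt$. Hence
\begin{equation}\label{LLt}
\|(L-L^t)\psi\|\le C\varepsilon_tt\,\|\psi\|_t,\qquad\text{where }\|\psi\|_t:=t^{-1}\|(L+t)\psi\|.
\end{equation}
For large $K$, replacing $L$ by $L^t$ therefore changes $\|\cdot\|_t$ by at most a factor $2$.

Let $\delta_t=\|(W'^t-W^t)(L+t)^{-1}\|$. By \eqref{W}, $\delta_t\le C\varepsilon_t$. For fixed $t$, the kernels of $W'^t-W^t$ have a fixed compact support and tend to zero uniformly. So $\delta_t\to0$, by \eqref{AB} and Lemma~\ref{LN}. Dominated convergence gives
\begin{equation}\label{delta}
\|\delta\|_{\ell^2}\to0\qquad(\Lambda,\Lambda'\to\infty).
\end{equation}

By Lemma~\ref{LG}, for large $K$ the operator $\hH^t$ has a simple ground state $\xi_t$ and a gap of at least $t/2$. Also $\|\xi_t-\Omega\|\to0$ as $t\to\infty$, uniformly in $\Lambda$. Put
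\[
\pi_t=\one\otimes|\xi_t\ra\la\xi_t|,\qquad\Pi_t=\one(L\le t/4),\qquad O=(1-\pi_t)\Pi_t .
\]
The projection $\pi_t$ commutes with $L^t$, and $L^t\ge t/2$ on its kernel. From $L^tO=OL\Pi_t+(1-\pi_t)(L^t-L)\Pi_t$ we get
\[
\|L^tO\|\le\tfrac t4\|O\|+C\varepsilon_tt\le\tfrac12\|L^tO\|+C\varepsilon_tt.
\]
Consequently
\begin{equation}\label{frozen}
\|(1-\pi_t)\psi\|_t\le C\varepsilon_t\|\psi\|\qquad(\psi\in\operatorname{Ran}\Pi_t).
\end{equation}
By \eqref{LLt} we also have $\|L(\Omega\otimes\xi_t)\|\le C\varepsilon_tt$, so $\Pi_t\Omega$ is close to $\Omega$. The same statements hold for $H'$. We take $K$ so large that $|\la\xi'_t,\xi_t\ra|\ge\frac12$ and $\|\Pi_t'\Pi_t\|\ge\frac12$.

\emph{Step 2: comparison of the two Hamiltonians.} For $z\in\mathbb C$ put
\[
\Delta=L'-L-z,\qquad\Delta^t=\Delta-(W'^t-W^t).
\]
The operator $\Delta^t$ acts on $\sH_{\ge t}$ alone. So the number $c_t=\la\xi_t',\Delta^t\xi_t\ra/\la\xi'_t,\xi_t\ra$ satisfies
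\begin{equation}\label{scalar}
\pi_t'(\Delta^t-c_t)\pi_t=0 .
\end{equation}
Choose $z$ such that $c_K=0$. Let $T_t=t^{-1}\|\Pi_t'\Delta\Pi_t\|$ and $T=\|(T_t)\|_{\ell^2}$. We have $T<\infty$, because $\Delta$ is $(L+1)^{1/2}$-bounded for fixed $\Lambda,\Lambda'$. As forms,
\[
\Delta=\Pi_t'\Delta\Pi_t+\sum_{\tau>t}\Bigl(\Pi'_\tau\Delta(\Pi_\tau-\Pi_{\tau/2})+(\Pi'_\tau-\Pi'_{\tau/2})\Delta\Pi_{\tau/2}\Bigr).
\]
Since $\sum_{\tau>t}\tau^2\|(\Pi_\tau-\Pi_{\tau/2})\psi\|^2\le64\|L\psi\|^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{form}
|\la\psi',\Delta\psi\ra|\le CTt\,\|\psi'\|'_t\|\psi\|_t .
\end{equation}
The same bound holds for $\Delta^t$, with $T+\delta_t$ in place of $T$. Testing it on $\Omega\otimes\xi'_t$ and $\Omega\otimes\xi_t$ gives $|c_t|\le Ct(T+\delta_t)$, so it holds for $\Delta^t-c_t$ as well. By \eqref{scalar},
\[
\Delta^t-c_t=(\Delta^t-c_t)(1-\pi_t)+(1-\pi_t')(\Delta^t-c_t)\pi_t .
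\]
Using \eqref{frozen}, and adding $W'^t-W^t$ back, we obtain
\[
\|\Pi_t'(\Delta-c_t)\Pi_t\|\le Ct\,b_t,\qquad b_t:=\varepsilon_tT+\delta_t .
\]
Compare this bound at the scales $t$ and $2t$. Since $\|\Pi_t'\Pi_t\|\ge\frac12$, we get $|c_{2t}-c_t|\le Ct(b_t+b_{2t})$. As $c_K=0$, it follows that $T_t\le C\sum_{\tau\le t}(\tau/t)b_\tau$. Young's inequality gives
\[
T\le C\|\varepsilon\|_{\ell^2}T+C\|\delta\|_{\ell^2}.
\]
Fix $K$ with $C\|\varepsilon\|_{\ell^2}\le\frac12$. Then $T\to0$ as $\Lambda,\Lambda'\to\infty$, by \eqref{delta}.

\emph{Step 3: the limit.} Let $R=(L+K)^{-1}$ and $R'=(L'+K)^{-1}$. By \eqref{form},
\[
R-R'-zR'R=R'\Delta R\to0\quad\text{in norm}.
\]
Take expectations in normalised ground states $\psi$ of $L$ and $\psi'$ of $L'$. With $\alpha=K\la\psi,R'\psi\ra$ and $\alpha'=K\la\psi',R\psi'\ra$, both in $(0,1]$, we find
\[
1+z/K=(1+o(1))/\alpha,\qquad1-z/K=(1+o(1))/\alpha'.
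\]
Adding these shows that $\alpha,\alpha'\to1$, and hence $z\to0$. So $R$ converges in norm to a bounded self-adjoint operator $R_\infty$, which is independent of $\chi$.

It remains to show that $R_\infty$ is injective. Let $R_\infty\varphi=0$, and let $\psi$ be a vector in the domain of $H_0$ whose particles have bounded momenta. For large $t$ we may regard $\psi$ as an element of $\sH_{<t}$. Then
\[
|\la\varphi,\psi\otimes\xi_t\ra|\le\|R\varphi\|\,\|(L+K)(\psi\otimes\xi_t)\|\le C\|R\varphi\|\,\|(H_0+t)\psi\| .
\]
Letting $\Lambda\to\infty$ and then $t\to\infty$ gives $\la\varphi,\psi\ra=0$. Such $\psi$ are dense, so $\varphi=0$. Thus $R_\infty^{-1}-K$ is self-adjoint, and it is the required limit.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Strong resolvent convergence implies strong convergence of the unitary groups \cite[Theorem VIII.21]{RS}. So $\psi_n(\tau)=e^{-i\tau(H_{\Lambda_n}-c_n)}\Omega$ converges to a continuous path $\psi(\tau)$ of unit vectors. Fix $\tau_0>0$ such that $\la\psi(\tau),P\psi(\tau)\ra\ge\frac12$ on $[0,\tau_0]$. For $t$ a power of $2$ put
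\[
F^t=G^{(2)}_\infty\one_{t\le|q|<2t},\qquad\epsilon_t=\|F^t\|/t .
\]
We must show that $\sum_t\epsilon_t^2<\infty$.

\emph{Step 1: a bounded pair creation operator.} Let $t$ be large with $\epsilon_t\ne0$, and put $f=F^t/\|F^t\|$. Let $S_t$ consist of the boson modes with $t/2\le|q|<4t$ and the fermion modes with $t/2+1\le|k|<4t-1$. Define
\[
w(x)=\one_{S_t}(x)\,e^{-\operatorname{dist}(|x|,\,[t-3,\,2t+3])},\qquad\Xi=\Gamma(1-w).
\]
Thus $\Xi$ multiplies an $n$-particle wave function by $\prod_i(1-w(x_i))$. This description shows that
\begin{equation}\label{Xi}
\dG(w)\,\Xi\le1,\qquad\int w(x)\,\ac^*(x)\,\Xi\,\ac(x)\,dx\le1 .
\end{equation}
Vectors in the range of $\Xi$ have no particles in $\{w=1\}$. By \eqref{AB}, the operators $O=B^*(f)\Xi$ and $O_t=t^{-1}B^*(\Sigma f)\Xi$ therefore satisfy $\|O\|\le1$ and $\|O_t\|\le C$. With $G=G_{\Lambda_n}$, formula \eqref{anti} gives
\begin{equation}\label{HO}
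[H_{\Lambda_n},OP]=tO_tP+QP,\qquad Q=\bigl(\la G^{(2)},f\ra+\cR(f)\bigr)\Xi-B^*(f)[V(G),\Xi].
\end{equation}
We claim that, uniformly in $n$,
\begin{equation}\label{Q}
\|Q\|\le Ct\bigl(\epsilon_{t/2}+\epsilon_t+\epsilon_{2t}+t^{-1-p}\bigr).
\end{equation}
Lemma~\ref{LR} with $S=\{w=1\}$ gives $\|\cR(f)\Xi\|\le Ct^{-p}$. Vectors in the range of $[V(G),\Xi]$ have at most two particles in $\{w=1\}$, so $B^*(f)$ has norm at most $C$ on them. Up to adjoints, two commutators remain:
\begin{align*}
[B^*(G^{(2)}),\Xi]&=B^*\bigl((w(k)+w(q)-w(k)w(q))G^{(2)}\bigr)\Xi,\\
[A^*(G^{(1)}),\Xi]&=\int G^{(1)}(k,q)\,(w(k)-w(q))\,\af^*(k)\,\Xi\,\ab(q)\,dk\,dq .
\end{align*}
On the support of $G$ we have $w(k)\le Cw(q)$. By \eqref{AB} and \eqref{Xi}, the first commutator thus has norm at most $C\|G^{(2)}\one_{q\in S_t}\|+Ct^{-p}$.

In the second, consider first the region $k\in S_t$. There $|w(k)-w(q)|\le C\sqrt{w(k)w(q)}$, so the Schur test and \eqref{Xi} bound this part by $Ct^{-p}$. For $k\notin S_t$ we have $w(k)=0$ and $w(q)\le Ce^{-t/2}$. Smeared fermion operators are bounded, so by \eqref{Xi} this part has norm at most $\|w(q)^{1/2}G^{(1)}\one_{k\notin S_t}\|\le Ct^{-p}$. This proves \eqref{Q}.

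\emph{Step 2: the equation of motion.} Let $\pi=\one(N_{S_t}=0)$. Since $\pi B^*(f)=\pi\cR(f)=0$ and $\Xi\pi=\pi$, we have $\pi Q\pi=\la G^{(2)},f\ra\pi$. For a unit vector $\psi$ it follows that
\[
\bigl|\la\psi,QP\psi\ra-\la G^{(2)},f\ra\la\psi,P\psi\ra\bigr|\le4\|Q\|\,\|(1-\pi)\psi\| .
\]
Take the expectation of \eqref{HO} in $\psi_n(\tau)$ and integrate over $[0,\tau_0]$. The left-hand side contributes at most $2\|O\|\le2$. Now let $n\to\infty$, so that $\la G^{(2)},f\ra\to t\epsilon_t$. The set $\psi([0,\tau_0])$ is compact, so $\|(1-\pi)\psi(\tau)\|\to0$ as $t\to\infty$, uniformly in $\tau$. We obtain
\begin{equation}\label{rec}
\frac{\epsilon_t}2\le\frac2{\tau_0t}+\beta_t+o(1)\bigl(\epsilon_{t/2}+\epsilon_t+\epsilon_{2t}+t^{-1-p}\bigr),\qquad
\beta_t=\frac1{\tau_0}\int_0^{\tau_0}|\la\psi(\tau),O_tP\psi(\tau)\ra|\,d\tau .
\end{equation}
This also holds when $\epsilon_t=0$, with $O_t=0$.

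\emph{Step 3: summation.} If $t'\ge8t$, the sets $S_t$ and $S_{t'}$ are disjoint, so $\{O_t^*,O_{t'}\}=0$. For a finite sum $M=\sum\alpha_tO_t$ over such separated scales,
\[
M^*M\le\{M^*,M\}\le C\sum|\alpha_t|^2.
\]
Splitting the scales into three classes and using duality gives $\sum_t|\la\psi,O_tP\psi\ra|^2\le C$ for unit vectors $\psi$. Hence $\beta\in\ell^2$.

The sequence $t^{-1-p}$ is in $\ell^2$ if $p>-1$, and it is $O(\epsilon_t)$ under Hypothesis~\ref{H2}. In both cases \eqref{rec} shows that for every $\theta>0$ there is a non-negative $\alpha\in\ell^2$ with
\[
\epsilon_t\le\alpha_t+\theta(\epsilon_{t/2}+\epsilon_{2t})\qquad(t=1,2,4,\dots),
\]
where $\epsilon_{1/2}:=0$. We iterate this inequality. Since $\epsilon_t$ grows at most like a power of $t$, the remainder tends to zero pointwise if $\theta$ is small. Thus $\|\epsilon\|_{\ell^2}\le(1-2\theta)^{-1}\|\alpha\|_{\ell^2}<\infty$.
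\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

In this section $p>-1$, $I=\infty$, $L=H_\Lambda-E_\Lambda$ and $\Pi_M=\one(L\le M)$. We first show that the parity vanishes at low energy.

\begin{lem}\label{LP}
For every $M$, $\|\Pi_MP\Pi_M\|\to0$ as $\Lambda\to\infty$.
\end{lem}

\begin{proof}
We use Lemma~\ref{LXY} with $\nu=1$. By Fatou's lemma, $Z=Z(1)\to0$. Lemma~\ref{LN} gives $\|(N+1)^{1/2}\Pi_M\|\le C_MZ^{-1/2}$. By \eqref{XYnorm}, $\|X\Pi_M\|+\|Y\Pi_M\|\le C_MZ^{1/2}\to0$. In view of \eqref{HX}, it suffices to show that $\Pi_M\cR(F)\Pi_M\to0$.

Fix a large $t_0$. The part of $F$ with $\omega(q)<t_0$ has $L^2$ and $L^\infty$ norms at most $C_{t_0}Z$. By Lemma~\ref{LR} and \eqref{Nloc}, it contributes at most $C_{M,t_0}Z$. For $t\in\{t_0,2t_0,\dots\}$, the part with $t\le\omega(q)<2t$ has $L^\infty$ norm at most $CZt^{r-2}$ and $L^2$ norm at most $Z^{1/2}/t$. By Lemma~\ref{LR} it contributes at most $C_Mt^{r-1}$. The upper limit is therefore at most $C_Mt_0^{r-1}$, and $t_0$ is arbitrary.
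\end{proof}

\begin{lem}\label{LD}
For every fixed $K$, $\|(L+1)^{-1}-(H^K_\Lambda-E^K_\Lambda+1)^{-1}\|\to0$ as $\Lambda\to\infty$, where $E^K_\Lambda=\inf\sigma(H^K_\Lambda)$.
\end{lem}

\begin{proof}
Write $W=W^K_\Lambda$. By \eqref{AB} and \eqref{Nloc}, $\|W(L+1)^{-1/2}\|\le C_K$. The same holds for $WP=-PW$. We have
\[
[L,WP]=\bigl([H_0,W]+\{V(G_\Lambda),W\}\bigr)P .
\]
As in \eqref{anti}, the anticommutator is a constant plus normal ordered quadratic terms. The constant and the integral kernels are bounded by $C_K$, and only modes with $\omega\le K+2D$ occur. So $[L,WP]$ is form bounded by $C_K(N_{\le K+2D}+1)$, and hence by $C_K(L+1)$. It follows that
\[
(L+1)^{1/2}WP\Pi_M=(L+1)^{-1/2}\bigl([L,WP]+WP(L+1)\bigr)\Pi_M
\]
has norm at most $C_{K,M}$. Write $W=-P\cdot WP$ and insert $\Pi_{M'}+(1-\Pi_{M'})$ between the factors. For $M'\ge M$ this gives
\[
\|\Pi_MW\Pi_M\|\le C_{K,M}\bigl(\|\Pi_{M'}P\Pi_{M'}\|+M'^{-1/2}\bigr).
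\]
By Lemma~\ref{LP}, $\Pi_MW\Pi_M\to0$ for every $M$. Therefore
\[
\theta:=\|(L+1)^{-1/2}W(L+1)^{-1/2}\|\le\|\Pi_MW\Pi_M\|+C_KM^{-1/2}
\]
tends to zero as well. Finally,
\[
(1-\theta)(L+1)\le H^K_\Lambda-E_\Lambda+1\le(1+\theta)(L+1).
\]
This gives $|E^K_\Lambda-E_\Lambda|\le\theta$, and inverting the inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $K=K_\Lambda\to\infty$ so slowly that the conclusion of Lemma~\ref{LD} still holds. By Lemma~\ref{LG}, $\hH^K_\Lambda$ has a normalised ground state. Let $\widehat U_\Lambda$ be a unitary on $\sH_{\ge K}$ that maps the vacuum to it. The operators
\[
U_\Lambda^*(H^K_\Lambda-E^K_\Lambda+1)^{-1}U_\Lambda\qquad\text{and}\qquad(H_0+1)^{-1}
\]
commute with the projection $\one\otimes|\Omega\ra\la\Omega|$ and agree on its range. This projection tends strongly to the identity, which proves strong resolvent convergence. If $p\ge0$ or Hypothesis~\ref{H2} holds, Theorem~\ref{TG} shows that both operators have norm at most $(\kappa K)^{-1}$ on the kernel of the projection. This proves norm resolvent convergence.
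\end{proof}

\appendix

\section{Gap Theorem}\label{SA}

When $I=\infty$, the operator $\hH^K_\Lambda$ is not a small perturbation of the free one uniformly in $\Lambda$, however large $K$ is. We obtain its gap by lowering the one-particle energies continuously from a very large value. The proof uses Appendices~\ref{SB} and~\ref{SC}.

\begin{Thannex}\label{TG}
Suppose that $p\ge0$, or that $-1<p\le\frac d2-1$ and Hypothesis~\ref{H2} holds. There are $\kappa\in(0,\frac12)$ and $K_0$ such that, for all $K\ge K_0$ and all $\Lambda$, the ground state of $\hH^K_\Lambda$ is simple and the gap above it is at least $\kappa K$.
\end{Thannex}

\begin{proof}
Let $E_0(s)\le E_1(s)$ be the two lowest min-max values of $H_s=\hH^{K,s}_\Lambda$, for $s\ge K$. They are continuous in $s$, because $0\le H_{s'}-H_s\le(s'-s)N$ for $s'\geq s$. By Lemma~\ref{LG}, $E_1(s)-E_0(s)\ge s/2$ when $s$ is large enough, depending on $\Lambda$.

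Let $\kappa\in(0,\frac12)$ and suppose that $E_1(K)-E_0(K)\le\kappa K$. Let $s\ge K$ be the largest number with $E_1(s)-E_0(s)\le\kappa s$. Then equality holds at $s$. By Lemma~\ref{LG}, both $E_j(s)$ are eigenvalues; let $\Psi_j$ be normalised eigenvectors. Put $n_j=\la\Psi_j,N_{\le s}\Psi_j\ra$. Below, $o(1)$ refers to $K\to\infty$ with $\kappa$ fixed, uniformly in $\Lambda$ and $s$.

\emph{Step 1: $n_1-n_0\ge\kappa$.} As $s'\downarrow s$, $(H_{s'}-H_s)/(s'-s)$ converges to $N_{\le s}$ on fixed vectors. The min-max principle, applied to the span of $\Psi_0$ and $\Psi_1$, gives
\[
E_1(s')\le E_1(s)+(s'-s)n_1+o(s'-s).
\]
Since $E_0(s)$ is simple and isolated, and $H_s\le H_{s'}$, the ground states of $H_{s'}$ converge to $\Psi_0$ up to phases. From $H_{s'}\ge H_s+(s'-s)N_{\le s}$ and the lower semicontinuity of the form of $N_{\le s}$ we get
\[
E_0(s')\ge E_0(s)+(s'-s)n_0-o(s'-s).
\]
The maximality of $s$ now implies $n_1-n_0\ge\kappa$.

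\emph{Step 2: the errors in Lemma~\ref{LZ} are small.} Lemmas~\ref{LO} and~\ref{LZ} give $\kappa\le n_1\le C\lambda(s)$. For any $M>1$, splitting the integral in \eqref{Z} yields
\[
\lambda(s)\le2M^{-2}+8Z(s)s^{-2}\int_{\Sigma\le Ms}|G^{(2)}|^2 .
\]
Choosing $M$ large in terms of $\kappa$, we conclude that
\begin{equation}\label{strong}
Z(s)^{-1}\le C_\kappa s^{-2}\int_{\Sigma\le Ms}|G^{(2)}|^2\le C_\kappa s^d .
\end{equation}
We claim that $\|G\|_\infty\le C_\kappa s^r$. This is clear if $p\ge0$. In the other case put $a=d-2p-2\ge0$. The middle term of \eqref{strong} is at most $C_\kappa s^a$. If $c\Lambda>2s$, with $c$ small, the region $2s\le|q|\le c\Lambda$ gives $Z(s)^{-1}\ge cs^a\log(c\Lambda/2s)$ by Hypothesis~\ref{H2}. Hence $\Lambda\le C_\kappa s$, and the claim follows.

Let $\mu_j$ and $\zeta_j$ be associated with $\Psi_j$ as in Appendix~\ref{SC}. Since $s^{r-1}\sqrt{\log s}=o(1)$, Lemma~\ref{LZ} now shows that
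\begin{equation}\label{zZ}
\zeta_j(\nu)=(1+o(1))Z(\nu),\quad\text{locally uniformly in }\nu/s\in(0,\infty).
\end{equation}

\emph{Step 3: $n_1-n_0\le C\kappa^2+o(1)$.} By Lemmas~\ref{LO} and~\ref{LZ},
\[
n_j=\rho\int\frac{d\mu_j(y)}{(y+2s)^2}+o(1).
\]
The number $\rho$ does not depend on $j$, and $\rho Z(\nu)\le C(s^2+\nu^2)$ by \eqref{Z}. An elementary integration gives
\[
\int\frac{d\mu_j(y)}{(|y|+2s)^2}=\frac{8s}\pi\int_0^\infty\frac{\zeta_j(\nu)}{(\nu^2+4s^2)^2}\,d\nu .
\]
After multiplication by $\rho$, these quantities for $j=0$ and $j=1$ differ by at most
\[
C\int_0^\infty\frac{|\zeta_1(\nu)-\zeta_0(\nu)|}{Z(\nu)}\,\frac{s\,d\nu}{\nu^2+s^2}=o(1).
\]
Here we used \eqref{zZ} and $\zeta_j\le CZ$.

It remains to replace $y$ by $|y|$. The measure $\mu_0$ lives on $[0,\infty)$, and $\mu_1$ lives on $[-\delta,\infty)$ with $\delta=\kappa s$. So the error is at most $C\rho s^{-3}\int_{|y|\le\delta}|y|\,d\mu_1$. We have $\mu_1([-\delta,\delta])\le2\zeta_1(\delta)\le CZ(s)$. Since $\Sigma\ge2s$, we also have $Z(2\delta)\le(1+\kappa^2)Z(\delta)$. Therefore \eqref{zZ} gives
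\[
\frac3{10\delta^2}\int_{|y|\le\delta}y^2d\mu_1\le\int\frac{3\delta^2y^2\,d\mu_1(y)}{(4\delta^2+y^2)(\delta^2+y^2)}=\zeta_1(2\delta)-\zeta_1(\delta)\le(\kappa^2+o(1))Z(s).
\]
By the Cauchy--Schwarz inequality the error is at most $C\rho s^{-3}\delta Z(s)(\kappa+o(1))\le C\kappa^2+o(1)$.

Steps 1 and 3 give $\kappa\le C\kappa^2+o(1)$, with $C$ independent of $\kappa$. This is impossible if we first take $\kappa$ small and then $K_0$ large.
\end{proof}

\section{Technical Estimates}\label{SB}

Here $H=\dG(\varpi)+V(G)$ is any regularised Hamiltonian. The first lemma holds for all $p$, and the other two assume $p>-1$.

\begin{lem}\label{LR}
Let $F$ be a kernel. Let $S$ contain every neighbour of every $x$ with $F_x\ne0$, and suppose that $\|u_x\|+\|v_x\|\le\gamma$ on $S$. Then, for $\cR^\sharp=\cR(F)$ or $\cR(F)^*$,
\[
|\la\varphi,\cR^\sharp\psi\ra|\le C\gamma\Bigl(\|F\|_\infty\|N_S^{1/2}\varphi\|+\|F\|\|\varphi\|\Bigr)\|(N_S+1)^{1/2}\psi\| .
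\]
\end{lem}

\begin{proof}
By \eqref{loc}, the matrix element of each of the four terms of $\cR(F)$ is at most
\[
\gamma\int\|F_x\|\ell_x(\varphi)\bigl(\ell_x(\psi)+\|\psi\|\bigr)dx\le C\gamma\|N_S^{1/2}\varphi\|\bigl(\|F\|_\infty\|N_S^{1/2}\psi\|+\|F\|\|\psi\|\bigr).
\]
Each term changes $N_S$ by a fixed amount, $0$ or $2$. So each term, and its adjoint, has norm at most $C\gamma(\|F\|_\infty\sqrt{nn'}+\|F\|\sqrt{n+1})$ as a map from the sector $N_S=n$ to its target sector $N_S=n'$. Sum over $n$ with the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{LN}
For $\nu\ge1$,
\begin{equation}\label{Nglob}
\dG(\min\{\varpi,\nu\})\le C\bigl(H-E+\nu/Z(\nu)\bigr).
\end{equation}
For $H=H_\Lambda$ and every $t$ we also have
\begin{equation}\label{Nloc}
N_{\le t}\le C_t(H-E+1).
\end{equation}
\end{lem}

\begin{proof}
Let $0\le w\le1$ be a function of the mode, and put $\vartheta=\sqrt{1-w}$. The isometry $jf=\vartheta f\oplus\sqrt wf$ induces an isometry $\Gamma(j)$ from the Fock space into the tensor product of two copies of it. We let the fields of the first summand act on the first factor. Since $H$ is normal ordered,
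\[
E\le\Gamma(j)^*(H\otimes\one)\Gamma(j)=\dG(\vartheta^2\varpi)+V\bigl(\vartheta(k)\vartheta(q)G\bigr).
\]
Subtracting this from $H$ gives
\begin{equation}\label{split}
H-E\ge M+V(\widetilde G),\qquad M=\dG(w\varpi),\quad\widetilde G=(1-\vartheta(k)\vartheta(q))G .
\end{equation}
For both choices of $w$ below, $|\widetilde G^{(j)}|\le Cw(q)|G^{(j)}|$.

Take $w=e^{-\omega}$. Then \eqref{AB} gives $\|V(\widetilde G)\psi\|\le C\|(M+1)^{1/2}\psi\|$, and \eqref{Nloc} follows from \eqref{split}.

Now take $w=\min\{1,\nu/\varpi\}$, and let $\|\psi\|=1$ and $Z=Z(\nu)$. We have $w^2\varpi^{2r}\le\nu w\varpi$ and $\|G^{(2)}\one_{\varpi(q)\le\nu}\|\le C\nu Z^{-1/2}$. By \eqref{AB}, $\widetilde G^{(1)}$ and the part of $\widetilde G^{(2)}$ with $\varpi(q)\le\nu$ contribute at most $C\nu Z^{-1/2}+C\nu^{1/2}\|M^{1/2}\psi\|$ to $|\la\psi,V(\widetilde G)\psi\ra|$. Smeared fermion operators are bounded, so the remaining part contributes at most
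\[
2\int_{\varpi(q)>\nu}\|\widetilde G^{(2)}_q\|\,\|\ab(q)\psi\|\,dq\le C(\nu/Z)^{1/2}\|M^{1/2}\psi\| .
\]
Thus $V(\widetilde G)\ge-\frac12M-C\nu/Z$, which proves \eqref{Nglob}.
\end{proof}

The next lemma is a form of the usual pull-through argument for ground states.

\begin{lem}\label{LG}
Suppose that $\varpi\ge s>0$ on all modes, and let $\Pi=\one(H-E\le s/2)$. Then $\Pi$ has finite rank. If $s$ is larger than a suitable constant, then
\[
\|N^{1/2}\Pi\|\le C\|G^{(2)}/\varpi(q)\| .
\]
If the right-hand side is moreover less than $1$, then $\Pi=|\xi\ra\la\xi|$ for a unit vector $\xi$ with $\|\xi-\Omega\|\le\sqrt2\,\|N^{1/2}\Pi\|$.
\end{lem}

\begin{proof}
Put $L=H-E$ and $n=\|N^{1/2}\Pi\|<\infty$. Differentiating $e^{-\tau L}\ac(e^{-\tau\varpi}f)e^{\tau L}\Pi$ and using \eqref{pull} gives
\[
\ac(f)\Pi=-\int_0^\infty e^{-\tau L}J(e^{-\tau\varpi}f)\,e^{\tau L}\Pi\,d\tau,\qquad J(f)=\int\overline{f(x)}J_x\,dx .
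\]
Let $(f_i)$ be the union of orthonormal bases of the two one-particle spaces. The kernels are Hilbert--Schmidt, so $\sum_i\|J(e^{-\tau\varpi}f_i)\Pi\|^2\le C_{G,n}e^{-2\tau s}$. By Minkowski's inequality, $\sum_i\|\ac(f_i)\Pi\|^2<\infty$. Together with $n<\infty$, this shows that the unit ball of $\operatorname{Ran}\Pi$ is approximated uniformly by vectors with boundedly many particles in finitely many of the states $f_i$. So the ball is compact, and $\Pi$ has finite rank.

For $\psi\in\operatorname{Ran}\Pi$, \eqref{pull} and \eqref{loc} give
\[
\|\ac(x)\psi\|\le s^{-1}\|\ac(x)L\psi\|+\varpi(x)^{-1}\|u_x\|\|\psi\|+Cs^{r-1}\ell_x(\psi).
\]
Taking $L^2$ norms in $x$ yields $n\le\frac12n+C\|G^{(2)}/\varpi(q)\|+Cs^{r-1}n$, which proves the bound. If $n<1$, no non-zero vector in $\operatorname{Ran}\Pi$ is orthogonal to $\Omega$, so the rank is one. Choosing $\la\Omega,\xi\ra>0$, we get $\|\xi-\Omega\|^2\le2(1-\la\Omega,\xi\ra^2)\le2n^2$.
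\end{proof}

\section{Eigenvector Estimates}\label{SC}

In this appendix $p>-1$ and $H=\hH^{K,s}_\Lambda$, with $s\ge K$ and $K$ larger than a suitable constant. Put $\eta=s^{r-1}$, so that $\|u_x\|+\|v_x\|\le C\eta\varpi(x)$. Let $\Psi$ be a normalised eigenvector with eigenvalue $E_\Psi\le E+s/2$, and let $L=H-E_\Psi\ge-s/2$. Let $\mu$ be the spectral measure of $L$ in the vector $P\Psi$, and set
\[
\zeta(\nu)=\int\frac{\nu^2}{\nu^2+y^2}\,d\mu(y),\qquad\rho=\int_{\omega(x)\le s}\|u_x\|^2dx .
\]

\begin{lem}\label{LO}
For $t\ge s$ let $w_t=\varpi t^2/(\varpi+t)^3$ and $\beta_t=(\lambda(t)\zeta(t)/Z(t))^{1/2}$. Then
\[
\|\dG(w_t^2)^{1/2}\Psi\|\le C\beta_t,\qquad
\Bigl|\la\Psi,N_{\le s}\Psi\ra-\rho\int\frac{d\mu(y)}{(y+2s)^2}\Bigr|\le C\eta\beta_s^2 .
\]
\end{lem}

\begin{proof}
Let $\phi=(L+2t)^{-1}P\Psi$, so that $t^2\|\phi\|^2\le C\zeta(t)$. By \eqref{Z},
\begin{equation}\label{beta}
\|\phi\|^2\int\frac{t^4\|u_x\|^2}{(\varpi(x)+t)^4}\,dx\le C\beta_t^2 .
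\end{equation}
The numbers $a_1=\|\dG(w_t^2)^{1/2}\Psi\|$ and $a_2=\|\dG(w_t^2(\varpi+t)^2)^{1/2}\phi\|$ are finite. By \eqref{pull}, $(L+\varpi(x)+2t)\ac(x)\phi=\ac(x)P\Psi-J_x\phi$. Hence
\[
(\varpi(x)+t)\|\ac(x)\phi\|\le\|\ac(x)\Psi\|+\|u_x\|\|\phi\|+C\eta\varpi(x)\ell_x(\phi).
\]
Multiplying by $w_t$ and taking $L^2$ norms gives $a_2\le a_1+C\beta_t+C\eta a_2$.

Next put $e_x=\ac(x)\Psi+\ac^*(u_x)\phi$. By \eqref{pull} and its adjoint,
\[
(L+\varpi(x))e_x=-P\ac(v_x)\Psi+\ac^*\bigl((\varpi+\varpi(x)-2t)u_x\bigr)\phi+\int u_x(y)J_y^*\phi\,dy .
\]
The last term is $P\ac(f_1)\phi+\ac^*(f_2)P\phi$, where $f_1=\int\overline{u_x(y)}u_y\,dy$ and $f_2=\int u_x(y)v_y\,dy$. These functions are supported on the neighbours of $x$, and $\|f_i\|\le C\eta\varpi(x)\|u_x\|$. Since $L+\varpi(x)\ge\varpi(x)/2$, \eqref{loc} gives
\begin{equation}\label{ex}
\|e_x\|\le C\eta\,\ell_x(\Psi)+C\Bigl(\eta+\frac{|\varpi(x)-t|}{\varpi(x)}\Bigr)\|u_x\|\bigl(\|\phi\|+\ell_x(\phi)\bigr).
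\end{equation}
In particular,
\[
\|\ac(x)\Psi\|\le C\eta\,\ell_x(\Psi)+C\frac{\varpi(x)+t}{\varpi(x)}\|u_x\|\|\phi\|+C\eta(\varpi(x)+t)\ell_x(\phi).
\]
With \eqref{beta} this gives $a_1\le C\eta a_1+C\beta_t+C\eta a_2$. For small $\eta$ we conclude that $a_1+a_2\le C\beta_t$.

Now let $t=s$. On $\{\omega\le s\}$ we have $\varpi=s$ and $w_s=\frac18$. There, \eqref{ex} and \eqref{loc} give
\[
\bigl|\|\ac(x)\Psi\|-\|u_x\|\|\phi\|\bigr|\le C\eta\bigl(\ell_x(\Psi)+\|u_x\|\|\phi\|+s\,\ell_x(\phi)\bigr).
\]
So $\|N_{\le s}^{1/2}\Psi\|$ and $\rho^{1/2}\|\phi\|$ differ by at most $C\eta\beta_s$. Both are at most $C\beta_s$, and the second claim follows.
\end{proof}

\begin{lem}\label{LZ}
For all $\nu>0$ we have $\zeta(\nu)\le CZ(\nu)$ and
\[
\Bigl|\frac{\zeta(\nu)}{Z(\nu)}-1\Bigr|\le C\eta+\frac{C\|G\|_\infty}\nu\Bigl(1+\frac\nu s\Bigr)^{1/2}\Bigl(1+\log\frac1{Z(s)}\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
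Let $\Theta=\sup_\nu(\zeta(\nu)/Z(\nu))^{1/2}$, which lies in $[1,\infty)$. For $t\in\{s,2s,\dots\}$ let $N_t$ count the particles with $t/2\le\varpi\le4t$. Lemma~\ref{LO} gives $\|(N_t+1)^{1/2}\Psi\|\le C\Theta$.

Fix $\nu$ and use the notation of Lemma~\ref{LXY}. Put $\mathcal N=(\|Y\Psi\|^2+\nu^2\|X\Psi\|^2)^{1/2}$. Summing over $t$ in \eqref{XYnorm} gives
\begin{equation}\label{NZ}
|\mathcal N-Z^{1/2}|\le C\eta\Theta Z^{1/2}.
\end{equation}
Applied to $\Psi$, the identities \eqref{HX} and \eqref{HY} read
\begin{equation}\label{sys}
LX\Psi=P\Psi-Y\Psi+e_0,\qquad LY\Psi=\nu^2X\Psi+e_1,
\end{equation}
where $e_0$ and $e_1$ are their last terms applied to $\Psi$. Let $\cS=\nu(L^2+\nu^2)^{-1/2}$, so that $\zeta(\nu)=\|\cS P\Psi\|^2$. To bound $\|\cS e_i\|$ we test against $\varphi=\cS\varphi_0$ with $\|\varphi_0\|=1$. Such a vector has $\|\varphi\|\le1$ and $\la\varphi,(H-E)\varphi\ra\le\nu+s$. Applying \eqref{Nglob} at the scale $\max\{\nu,s\}$, and recalling that $Z(\cdot)$ is increasing, we get
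\begin{equation}\label{test}
\|N_t^{1/2}\varphi\|^2\le C(1+\nu/t)/Z,\qquad\|N^{1/2}\varphi\|^2\le C(1+\nu/s)/Z .
\end{equation}

The part of $F$ with $t\le\varpi(q)<2t$ has $L^\infty$ norm at most $CZt^r(t+\nu)^{-2}$ and $L^2$ norm at most $Z^{1/2}/t$. Lemma~\ref{LR} with $\gamma=Ct^r$ therefore gives
\begin{equation}\label{e0}
\|\cS e_0\|\le C\Theta Z^{1/2}\sum_t\bigl(t^{2r-2}+t^{r-1}\bigr)\le C\eta\Theta Z^{1/2}.
\end{equation}
Since $\cS^2+\nu^{-2}L^2\cS^2=1$, the first equation of \eqref{sys} implies $\zeta(\nu)^{1/2}\le\mathcal N+\|\cS e_0\|$. By \eqref{NZ} and \eqref{e0}, $\Theta\le1+C\eta\Theta$. So $\Theta\le2$, which is the first claim.

We have $\int_s^\infty w_t^2\,dt/t\ge c$ on every mode. Lemma~\ref{LO} and \eqref{Z} thus give
\[
\la\Psi,N\Psi\ra\le C\int_s^\infty\lambda(t)\frac{dt}t=C\log\frac1{Z(s)} .
\]
Moreover $\|\Sigma F\|_\infty\le CZ$ and $\|\Sigma F\|\le Z^{1/2}$. We apply Lemma~\ref{LR} with $S$ the set of all modes, and \eqref{AB} to the $G^{(1)}$ term. With \eqref{test} we obtain
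\begin{equation}\label{e1}
\|\cS e_1\|\le C\|G\|_\infty Z^{1/2}(1+\nu/s)^{1/2}\bigl(1+\log(1/Z(s))\bigr)^{1/2}.
\end{equation}
Finally, \eqref{sys} can be written as
\[
(L\pm i\nu)(Y\pm i\nu X)\Psi=\pm i\nu(P\Psi+e_0)+e_1 .
\]
So both norms $\|(Y\pm i\nu X)\Psi\|$ lie within $\|\cS e_0\|+\nu^{-1}\|\cS e_1\|$ of $\zeta(\nu)^{1/2}$. By the parallelogram law their quadratic mean is $\mathcal N$, so the same is true of $\mathcal N$. The second claim now follows from \eqref{NZ}, \eqref{e0}, \eqref{e1} and $\Theta\le2$.
\end{proof}

\end{document}
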